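\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,times}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=red, linkcolor=blue}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\Large \bf A short proof of a Liouville-type theorem\\ in conformally invariant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ be even, and let $K$ satisfy $x\cdot\nabla K\leq 0$ and a polynomial cone condition. M.~Li proved that
$$(-\Delta)^{n/2}u=K(x)e^{nu}\quad\text{on }\mr^n$$
has no solution with $u\leq C$, $Ke^{nu}\in L^1(\mr^n)$ and, if $n\geq4$, $\Delta u\to0$ at infinity. We give a short proof which is the same in all dimensions and needs no pointwise estimate at infinity. The main point is that the Pohozaev identity follows from dominated convergence if the dilation field is cut off smoothly and the kernel is then symmetrized.
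\end{abstract}

\section{Introduction}
In the blow-up analysis of Borer, Galimberti and Struwe \cite{BGS} and of Galimberti \cite{Ga} for sign-changing Gaussian curvature on closed surfaces, two kinds of limit appear. One is the round sphere. The other is a metric on the plane whose curvature is $1$ plus a negative definite quadratic form. Struwe showed that the second kind does not occur.

\begin{theorem}[Theorem 1.3 in \cite{Struwe20}]\label{thm:Struwe}
Let $A$ be a symmetric negative definite $2\times2$ matrix and $K(x)=1+(Ax,x)$. No smooth solution of $-\Delta u=Ke^{2u}$ on $\mr^2$ is bounded above and has both $e^{2u}$ and $Ke^{2u}$ integrable.
\end{theorem}

M.~Li extended this to all polynomials that do not increase along rays.

\begin{theorem}[Theorem 1.2 in \cite{Li}]\label{thm:poly}
Let $p$ be a non-constant polynomial on $\mr^2$ with $x\cdot\nabla p\leq0$. No smooth solution of $-\Delta u=pe^{2u}$ on $\mr^2$ satisfies $u\leq C$ and $pe^{2u}\in L^1(\mr^2)$.
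\end{theorem}

Both results concern the case $n=2$ of the equation
\begin{equation}\label{equ:main}
(-\Delta)^{n/2}u=K(x)e^{nu}\quad\text{on }\mr^n .
\end{equation}
Chen and Li \cite{CL91} studied the planar equation by comparing $u$ with a logarithmic potential. For variable $K$, pointwise asymptotics and Pohozaev identities were obtained in \cite{CL93} and \cite{CLin}. In higher dimensions the comparison with a potential is carried out in \cite{Lin} and \cite{Ma}. Fourth order versions of Theorem \ref{thm:Struwe} are due to Struwe \cite{Struwe21} and to Hyder and Martinazzi \cite{HM}.

Following \cite{Li}, we say that $K$ satisfies the cone condition $\mathbf{(PCC)}$ if there are constants $\gamma\geq n$ and $c_1,c_2,R_1>0$, and a solid cone $C_\theta$ of angle $\theta>0$ with vertex $0$, such that for $|x|\geq R_1$
$$|K(x)|\leq c_2|x|^\gamma,\qquad\text{and}\qquad |K(x)|\geq c_1|x|^\gamma\quad\text{if }x\in C_\theta .$$
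The general result of \cite{Li}, which contains Theorem \ref{thm:poly}, is the following.

\begin{theorem}[Theorems 1.3 and 1.4 in \cite{Li}]\label{thm:general}
Let $n\geq2$ be even, and let $K\in C^\infty(\mr^n)$ satisfy $\mathbf{(PCC)}$ and $x\cdot\nabla K\leq0$. Then \eqref{equ:main} has no solution $u\in C^\infty(\mr^n)$ such that
$$u\leq C,\qquad \int_{\mr^n}|K|e^{nu}\ud x<\infty,$$
and, in case $n\geq4$, $\Delta u(x)\to0$ as $|x|\to\infty$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorems \ref{thm:poly} and \ref{thm:general}. We keep the outline of \cite{Li}, which builds on \cite{Struwe20}: the solution is a logarithmic potential, Jensen's inequality shows that its normalized total curvature $\alpha$ is at least $2$, and the Pohozaev identity shows that $\alpha(\alpha-2)<0$.

The difficulty lies in the last step. The identity, in the form needed here, is due to Xu \cite[Theorem 2.1]{Xu05}. It is derived in \cite{Li} by integrating over a ball $B_R$, which leaves the error term
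\begin{equation}\label{equ:error}
\int_{B_R}\int_{\mr^n\setminus B_R}\frac{|x|^2-|y|^2}{|x-y|^2}\,(Ke^{nu})(x)\,(Ke^{nu})(y)\ud y\ud x .
\end{equation}
The kernel is unbounded near $\partial B_R$. To control it, \cite{Li} proves the sharp bound $u\leq-\alpha\log|x|+C$ through several rounds of pointwise estimates. The same term appears in the later work of Li and Wei \cite[Section 3]{LW} and of Ghosh and Hyder \cite[Propositions 2.5 and 2.6]{GH}, where it is handled by decay estimates, radial symmetry or a sign condition.

We avoid \eqref{equ:error} altogether. If the field $x$ is cut off smoothly, the symmetrized kernel is a difference quotient of the new field, and so is bounded uniformly in $R$. Integrability of $Ke^{nu}$ then suffices to pass to the limit. This symmetrization is borrowed from the work of Delort \cite{De} and Schochet \cite{Sch} on the Euler equations, and it is used with a cut-off in the virial identity for the Keller--Segel system, see \cite{BDP}. With the pointwise bound no longer needed, the other two steps follow from a single estimate in the mean (Lemma \ref{lem:mean}). We also need neither Pizzetti's formula, nor a covering argument, nor regularity theory for the potential.

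\begin{remark}
The proof does not use the upper bound on $|K|$ in $\mathbf{(PCC)}$. It uses $u\leq C$ only to know that the mean of $u^+$ over $B_R$ is $o(R)$. In Theorem \ref{thm:poly} the hypothesis $u\leq C$ can be dropped, see Remark \ref{rem:poly}.
\end{remark}

\section{Crucial Lemmas}
Throughout, $n\geq2$ is even, $B_R$ is the ball of radius $R$ about the origin, $\fint$ denotes a mean value, and integrals without a domain are over $\mr^n$. We use two textbook facts. The first is that
$$(-\Delta)^{n/2}\log\frac1{|x|}=\kappa\,\delta_0,\qquad \kappa=\tfrac12(n-1)!\,|\mathbb S^n| ,$$
see for instance \cite{Ma}. The second is that a distribution supported at the origin is a finite combination of derivatives of $\delta_0$ \cite[Theorem 2.3.4]{Ho}. Note also that, since $1/|x|$ is radially decreasing,
\begin{equation}\label{equ:riesz}
\fint_{B_R}\frac{\ud x}{|x-y|}\leq\fint_{B_R}\frac{\ud x}{|x|}=\frac{n}{(n-1)R}\leq\frac2R\qquad\text{for all }y\in\mr^n .
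\end{equation}

For $f\in L^1(\mr^n)$ we set
\begin{equation}\label{equ:potential}
v(x)=\int\log\frac{1+|y|}{|x-y|}\,f(y)\ud y,\qquad \alpha=\int f(y)\ud y .
\end{equation}
The first lemma is an $L^1$ form of the averaged asymptotics in \cite[Lemma 2.1]{Li} and \cite[Section 2]{LiQ}.

\begin{lemma}\label{lem:mean}
The function $v$ is locally integrable, and
\begin{equation}\label{equ:mean}
\fint_{B_R}|v+\alpha\log R|\ud x=o(\log R)\qquad\text{as }R\to\infty .
\end{equation}
In the sense of distributions,
\begin{equation}\label{equ:derivatives}
(-\Delta)^{n/2}v=\kappa f,\qquad \nabla v(x)=-\int\frac{x-y}{|x-y|^2}f(y)\ud y .
\end{equation}
\end{lemma}

\begin{proof}
For $R\geq1$ and $x\in B_R$ write
$$\log\frac{1+|y|}{|x-y|}+\log R=\log\frac{R+|y|}{|x-y|}+\log\frac{R(1+|y|)}{R+|y|}.$$
As $|x-y|\leq R+|y|\leq|x-y|+2R$, the first term on the right lies between $0$ and $2R/|x-y|$. The second lies between $0$ and $\log\min\{R,1+|y|\}$. By \eqref{equ:riesz},
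$$\fint_{B_R}|v+\alpha\log R|\ud x\leq\int\big(4+\log\min\{R,1+|y|\}\big)\,|f(y)|\ud y .$$
After division by $\log R$, the right side tends to $0$ by dominated convergence. The same bounds allow us to use Fubini's theorem when $v$ is paired with derivatives of a test function, and this gives \eqref{equ:derivatives}.
\end{proof}

Now let $K\in C^1(\mr^n)$. As is customary, we call $u\in C^1(\mr^n)$ a \emph{normal solution} of \eqref{equ:main} if
$$f:=\kappa^{-1}Ke^{nu}\in L^1(\mr^n)\qquad\text{and}\qquad u-v\ \text{ is constant},$$
where $v$ is given by \eqref{equ:potential}. The lower bound for $\alpha$ is obtained by Jensen's inequality, as in \cite{Li}.

\begin{lemma}\label{lem:alpha}
If $K$ satisfies $\mathbf{(PCC)}$ and $u$ is a normal solution, then $\alpha\geq1+\gamma/n\geq2$.
\end{lemma}

\begin{proof}
Fix a closed ball $D\subset C_\theta\cap B_1$ with $0\notin D$. There is $c>0$ such that $|K|\geq cR^\gamma$ on the dilated ball $RD$ for all large $R$. Since $RD$ fills a fixed fraction of $B_R$, \eqref{equ:mean} gives $\fint_{RD}u\ud x=(-\alpha+o(1))\log R$. Hence
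$$\int|K|e^{nu}\ud x\geq cR^\gamma\,|RD|\exp\Big(n\fint_{RD}u\ud x\Big)=R^{\gamma+n-n\alpha+o(1)} .$$
The left side is finite, so $\gamma+n-n\alpha\leq0$.
\end{proof}

Next comes the Pohozaev identity. Its proof uses neither $\mathbf{(PCC)}$ nor any bound on $u$.

\begin{lemma}\label{lem:Pohozaev}
If $x\cdot\nabla K\leq0$ and $u$ is a normal solution, then
\begin{equation}\label{equ:Pohozaev}
\frac{2}{n\kappa}\int(x\cdot\nabla K)\,e^{nu}\ud x=\alpha(\alpha-2).
\end{equation}
\end{lemma}

\begin{proof}
Take a radially non-increasing $\eta\in C_c^\infty(\mr^n)$ with $\eta=1$ on $B_1$, and put
$$X_R(x)=\eta(x/R)\,x,\qquad k_R(x,y)=\frac{(X_R(x)-X_R(y))\cdot(x-y)}{|x-y|^2}.$$
Since $X_R(x)=RX_1(x/R)$, all the fields $X_R$ have the same Lipschitz constant. Thus $k_R$ and $\dv X_R$ are bounded uniformly in $R$. Moreover, $k_R=1$ on $B_R\times B_R$ (off the diagonal) and $\dv X_R=n$ on $B_R$.

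The field $fX_R$ is $C^1$ with compact support, so its divergence has integral zero:
$$\frac1\kappa\int(X_R\cdot\nabla K)\,e^{nu}\ud x=-n\int f\,X_R\cdot\nabla u\ud x-\int f\dv X_R\ud x .$$
By \eqref{equ:derivatives},
$$-\int f\,X_R\cdot\nabla u\ud x=\iint\frac{X_R(x)\cdot(x-y)}{|x-y|^2}f(x)f(y)\ud x\ud y=\frac12\iint k_R(x,y)f(x)f(y)\ud x\ud y .$$
The middle integral converges absolutely by \eqref{equ:riesz}, because $fX_R$ is bounded with compact support and $f\in L^1$. The last equality comes from exchanging $x$ and $y$ and averaging. Therefore
$$\frac1\kappa\int\eta(x/R)\,(x\cdot\nabla K)\,e^{nu}\ud x=\frac n2\iint k_R(x,y)f(x)f(y)\ud x\ud y-\int f\dv X_R\ud x .$$
Let $R\to\infty$. The right side tends to $\frac n2\alpha^2-n\alpha$ by dominated convergence. Monotone convergence applies on the left, and \eqref{equ:Pohozaev} follows.
\end{proof}

\begin{corollary}\label{cor:normal}
If $K\in C^1(\mr^n)$ satisfies $\mathbf{(PCC)}$ and $x\cdot\nabla K\leq0$, then \eqref{equ:main} has no normal solution.
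\end{corollary}

\begin{proof}
Suppose there is one. By Lemma \ref{lem:alpha} the right side of \eqref{equ:Pohozaev} is non-negative, so $x\cdot\nabla K\equiv0$. Then $K\equiv K(0)$, whereas $\mathbf{(PCC)}$ makes $K$ unbounded.
\end{proof}

It remains to pass from the differential equation to the potential. Criteria of the following type are known, see \cite{Lin}, \cite{Ma} and especially \cite[Theorem 2.2]{LiQ}. Lemma \ref{lem:mean} gives a quick proof of the one we need.

\begin{lemma}\label{lem:normal}
Let $u\in C^n(\mr^n)$ satisfy $(-\Delta)^{n/2}u=\kappa f$ with $f\in L^1(\mr^n)$. If
\begin{equation}\label{equ:averages}
\fint_{B_R}u^+\ud x=o(R)\qquad\text{and}\qquad\fint_{B_R}\Delta u\ud x=o(1)\qquad\text{as }R\to\infty,
\end{equation}
then $u-v$ is constant.
\end{lemma}

\begin{proof}
Let $\bar u(r)$ be the mean of $u$ over $\partial B_r$. The divergence theorem gives $\bar u'(r)=\frac rn\fint_{B_r}\Delta u\ud x=o(r)$. Hence $\bar u(r)=o(r^2)$ and $\fint_{B_R}u\ud x=o(R^2)$. Using $|u|=2u^+-u$ and \eqref{equ:mean}, we find that $h=u-v$ satisfies
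\begin{equation}\label{equ:h}
\fint_{B_R}|h|\ud x=o(R^2),\qquad \fint_{B_R}h^+\ud x=o(R).
\end{equation}
In particular $h$ is a tempered distribution. By \eqref{equ:derivatives} we have $|\xi|^n\hat h=0$, so $\hat h$ is supported at the origin and $h$ is a polynomial. The first estimate in \eqref{equ:h} excludes degree two or more, and the second excludes degree one.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[\bf Proof of Theorem \ref{thm:general}]
Suppose that $u$ is such a solution. The first condition in \eqref{equ:averages} holds because $u\leq C$. The second holds because $\Delta u=-Ke^{2u}$ is integrable if $n=2$, and because $\Delta u\to0$ at infinity if $n\geq4$. By Lemma \ref{lem:normal}, $u$ is a normal solution. This contradicts Corollary \ref{cor:normal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:poly}]
Let $d=\deg p$. If $d=1$, then $x\cdot\nabla p$ is a non-zero linear form and takes positive values. So $d\geq2$. The top homogeneous part $p_d$ satisfies $|p_d(x)|\geq c|x|^d$, with $c>0$, on a cone around any direction in which it does not vanish, and $p-p_d=O(|x|^{d-1})$ at infinity. Thus $p$ satisfies $\mathbf{(PCC)}$ with $\gamma=d$, and Theorem \ref{thm:general} applies.
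\end{proof}

\begin{remark}\label{rem:poly}
If $K=p$ is a polynomial of degree $d\geq1$, the first condition in \eqref{equ:averages} follows from $pe^{nu}\in L^1(\mr^n)$ alone. So the hypothesis $u\leq C$ is superfluous in Theorem \ref{thm:poly}, and in Theorem \ref{thm:general} for polynomial $K$. To see this, use $\log t\leq t$ to get
$$nu^+\leq|p|e^{nu}+\log^+\frac1{|p|}\qquad\text{wherever }p\neq0 .$$
After a rotation, $p(x_1,x')=a\prod_{j=1}^d(x_1-z_j(x'))$ with a constant $a\neq0$ and complex roots $z_j(x')$. Since $\int_{\mr}\log^+(1/|t-z|)\ud t\leq2$ for every $z\in\mathbb C$, integrating first in $x_1$ gives
$$\int_{B_R}\log^+\frac1{|p|}\ud x\leq|B_R|\log^+\frac1{|a|}+2d\,(2R)^{n-1}.$$
Hence $\fint_{B_R}u^+\ud x=O(1)$.
\end{remark}

\end{document}
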